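# Which diagonal arrangements split after one suspension?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iriye and Kishimoto proved that the suspension of the diagonal arrangement $\Delta_K(X)\subset X^m$ is a wedge of suspended smash powers of $X$ when $2(\dim K+1)<m$. We determine all simplicial complexes $K$, of any dimension, for which such a decomposition holds, and we compute the summands. For every other $K$, even the homology of $\Delta_K(X)$ is not determined by $\Sigma X$. In the range $3(\dim K+1)<2m$ the criterion is purely combinatorial. In general it contains the Cohen–Macaulay property as a special case.

## 1. Introduction

Let $K$ be a simplicial complex on $[m]$; not every vertex need be a face. Put
$$\Delta_K(X)=\{f\in X^{[m]} : f\text{ is constant on }[m]-\sigma\text{ for some }\sigma\in K\}.$$
We assume $\dim K\le m-3$, since otherwise $\Delta_K(X)=X^m$. Say that $K$ **splits** if there are integers $c_n\ge0$, almost all zero, such that
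$$\Sigma\Delta_K(X)\simeq\bigvee_{n\ge1}(\Sigma X^{\wedge n})^{\vee c_n}\tag{1}$$
for every connected pointed CW complex $X$.

### Previous results

Labassi [La] proved a splitting when $\Delta_K(X)$ is the set of tuples with $d$ equal coordinates and $2d>m$. Answering a question of Kallel, Iriye and Kishimoto [IK, Theorem 4.1] proved that if $2(\dim K+1)<m$, then
$$\Sigma\Delta_K(X)\simeq\Sigma X\vee\bigvee_{\emptyset\ne\sigma\in K}\bigl(\Sigma X^{\wedge|\sigma|}\vee\Sigma X^{\wedge(|\sigma|+1)}\bigr).\tag{2}$$
This is the most general splitting theorem for these spaces that I know. Its proof uses the map $\Delta_K(X)\to X$ selecting the majority value, which is not defined for general $K$.

For arbitrary $K$, there are cochain models and spectral sequences [Pe, AES], extending those of [BG, BS]. Explicit cohomological calculations are known under restrictions on $X$, such as $i$-acyclicity [Pe]. These results do not decide when (1) holds.

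### The criterion

Call the complements of the facets of $K$ **edges**. They form a hypergraph $\mathcal H$, and each has at least two vertices. A **matching in** $U\subset[m]$ is a set of pairwise disjoint edges contained in $U$. Let $\nu(U)$ be the largest size of such a matching. A vertex $v\in U$ is **essential** in $U$ if $\nu(U-v)=\nu(U)-1$, that is, if every maximum matching covers it.

A **move in $U$** replaces one edge of a matching so that the result is again a matching in $U$ of the same size. In an ordered matching, the new edge takes the position of the old one. Moves of ordered maximum matchings preserve the position of the edge containing a given essential vertex.

A **word** is a sequence $(B_1,\dots,B_n)$ of disjoint subsets of $[m]$, each an edge or a singleton. Let $U$ be the complement of its singleton entries. The word is **full** if its edges form a maximum matching in $U$. Let $W^n_k$ be the free abelian group on the full words of length $n$ with $k$ edges, taken up to moves in $U$. If the edges of $w$ are $e_1,\dots,e_k$, in order, put
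$$\partial w=\sum_{i=1}^k(-1)^{i-1}\sum_{\substack{v\in e_i\\ v\text{ essential in }U}}(w\text{ with }e_i\text{ replaced by }\{v\}).$$
The terms are exactly the replacements that are full, and $\partial$ respects moves. If a double replacement is full, so are both single replacements, so $\partial^2=0$. Thus $W^n$ is a finite chain complex. It is zero for $n>m$.

**Theorem A.** *The following are equivalent.*

1. *$K$ splits.*
2. *For simply connected finite complexes $X$, the mod $p$ Betti numbers of $\Delta_K(X)$ depend only on the homotopy type of $\Sigma X$, for every prime $p$.*
3. *The following three conditions hold.*
   - **(C)** *For every $U\subset[m]$, any two matchings in $U$ of the same size are connected by moves in $U$.*
   - **(E)** *Every $U\subset[m]$ with $\nu(U)\ge2$ has an essential vertex.*
   - **(W)** *$H_j(W^n\otimes\mathbb F_p)=0$ for all $j\ge2$, all $n$ and all primes $p$.*

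*In this case (1) is natural in the pointed homotopy category, and*
$$1+\sum_{n\ge1}c_nx^n=\sum_{\sigma\in K}x^{|\sigma|}\Bigl(1-(-x)^{\nu([m]-\sigma)}\Bigr).\tag{3}$$

The hypothesis of [IK] forces $\nu([m])=1$. Then the three conditions hold trivially, and (3) gives (2). In the next case, (W) is still unnecessary.

**Theorem B.** *Suppose $3(\dim K+1)<2m$, or more generally $\nu([m])\le2$. Then $K$ splits if and only if both of the following hold:*

- *there is a vertex $a$ such that the edges avoiding $a$ pairwise intersect;*
- *for every $U$, any two matchings of size two in $U$ are connected by moves in $U$.*

**Corollary C.**

1. *Formula (2) holds whenever no two faces of $K$ have union $[m]$.*
2. *If $2(\dim K+1)=m$, then $K$ splits if and only if it has at most one pair of complementary facets.*
3. *For $2\le d\le m$, the arrangement of tuples with $d$ equal coordinates splits if and only if $2d>m$. Thus Labassi's range is exact.*
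4. *If $\mathcal H$ is a graph, then $K$ splits if and only if $\mathcal H$ is a forest or its only cycle is a single triangle.*
5. *If there is a tree on $[m]$ in which every edge of $\mathcal H$ induces a subtree, then $K$ splits.*

For example, for the edges $12,13,23,34$ on $[4]$, formula (3) gives $(c_1,c_2,c_3)=(4,7,4)$.

The last theorem explains why the general criterion contains a homological condition.

**Theorem D.** *For every nonempty finite simplicial complex $L$ there is an explicit complex $K_L$ that splits if and only if $L$ is Cohen–Macaulay over every $\mathbb F_p$.*

We first show that splitting is equivalent to projectivity of the functor $S\mapsto\mathbb Z[\Delta_K(S)]$ on finite pointed sets (§3). We then decide when this functor is projective (§4). The description of these functors by surjections is due to Pirashvili [Pi]. The resolution we start from is the functorial form of the complexes in [BG, BS, AES].

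## 2. Functors on finite pointed sets

Let $R$ be $\mathbb Z$ or $\mathbb F_p$. A **$\Gamma$-module** is a functor from finite pointed sets to $R$-modules. For a finite set $I$, put
$$P^I(S)=R[S^I],\qquad t^I(S)=\widetilde R[S^{\wedge I}],\qquad t^\emptyset=R,$$
where the tilde means that the basepoint is set to zero. Write $P^n,t^n$ when $I=[n]$, and $t=t^1$.

The module $P^I$ represents evaluation at $I_+$, so it is projective. The projections $S^I\to S^{\wedge J}$ give $P^I\cong\bigoplus_{J\subset I}t^J$. Call a finite sum of modules $t^I$ **free**, and give $t^I$ **weight** $|I|$. Tensor products of free modules are free.

The group $\operatorname{Hom}(t^I,t^J)$ has as basis the diagonal maps induced by surjections $J\to I$. Indeed, by Yoneda's lemma it consists of the elements of $t^J(I_+)=R[\operatorname{Map}(J,I)]$ killed by collapsing any one $i\in I$ to the basepoint. This collapse kills the maps that hit $i$ and is injective on the span of the others.

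Consequently maps between free modules never lower weight. For free $G$, let $G^{\ge n}$ be the sum of the summands of weight at least $n$, and put
$$\ell_nG=\operatorname{Hom}(t^n,G^{\ge n}/G^{\ge n+1}).$$
This is an additive functor to free modules over $\operatorname{End}(t^n)=R\mathfrak S_n$. It records the weight-$n$ diagonal block of a map. From the decomposition of $P^I$ we obtain:

> $(*)$ The module $\ell_nP^I$ has as basis the $n$-tuples of distinct elements of $I$. The map $P^I\to P^J$ induced by a surjection $J\to I$ sends a tuple to the sum of all its lifts.

Finitely generated stably free $R\mathfrak S_n$-modules are free. For $R=\mathbb F_p$ this follows from the Krull–Schmidt theorem. For $R=\mathbb Z$ we use Jacobinski's cancellation theorem [Ja] (see also [Ni]): *if $\pi$ is a finite group and $\mathbb R\pi$ has no simple factor $\mathbb H$, then finitely generated stably free $\mathbb Z\pi$-modules are free.* It applies because $\mathbb R\mathfrak S_n$ is a product of real matrix algebras.

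**Lemma 1.** *Let $f:G\to G'$ be a map of free $\Gamma$-modules such that every $\ell_nf$ is split injective over $R\mathfrak S_n$. Then $f$ is split injective with free cokernel. In particular, a projective $\Gamma$-module with a finite free resolution is free.*

*Proof.* Each $\operatorname{coker}\ell_nf$ is stably free, hence free. Choose a free $G''$ and a map $g:G''\to G'$ such that each $\ell_ng$ is the inclusion of a complement to the image of $\ell_nf$. Then $(f,g)$ is block triangular with invertible diagonal blocks, so it is an isomorphism. Finally, a projective module with a finite free resolution is the cokernel of a split injection of free modules. ∎

Call a complex $C$ **contractible above $s$** if there are module maps $h:C_j\to C_{j+1}$, for $j\ge s$, with $dh+hd=1$ on $C_j$ for $j>s$. Additive functors preserve this property.

**Lemma 2.** *Let $C$ be a bounded complex of finitely generated projective $\mathbb Z\mathfrak S_n$-modules. If $H_j(C\otimes\mathbb F_p)=0$ for all $j>s$ and all $p$, then $C$ is contractible above $s$.*

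*Proof.* If the top degree exceeds $s$, the top differential is injective modulo every prime, hence split injective over $\mathbb Z$. Its $\mathbb Z$-dual is then a surjection onto a projective $\mathbb Z\mathfrak S_n$-module. So the differential splits equivariantly. Remove the resulting contractible summand and repeat. ∎

**Lemma 3.** *Let $R=\mathbb Z$, let $F\to M$ be a finite free resolution, and let $s\ge0$. The following are equivalent:*

1. *$M$ has projective dimension $\operatorname{pd}M\le s$.*
2. *Every $\ell_nF$ is contractible above $s$.*
3. *$H_j(\ell_nF\otimes\mathbb F_p)=0$ for all $j>s$, all $n$ and all $p$.*
4. *$H^{s+1}\operatorname{Hom}_{\mathfrak S_n}(\ell_nF,\Lambda)=0$ for all $n$ and all $\mathbb Z\mathfrak S_n$-modules $\Lambda$.*

*Proof.* Under statement 1, the cokernel of $F_{s+1}\to F_s$ is projective, so $F$ is contractible above $s$. This gives statement 2. Statements 2 and 3 are equivalent by Lemma 2, and 2 implies 4.

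For any $\Gamma$-module $G$, the weight filtration gives a finite filtration of $\operatorname{Hom}(F,G)$ with quotients $\operatorname{Hom}_{\mathfrak S_n}(\ell_nF,\operatorname{Hom}(t^n,G))$. Hence statement 4 gives $\operatorname{Ext}^{s+1}(M,G)=0$ for all $G$, which is statement 1. ∎

## 3. Splitting is equivalent to projectivity

Unless stated otherwise, $R=\mathbb Z$. Put
$$N(S)=\mathbb Z[\Delta_K(S)],\qquad \widetilde N=N/N(*),\qquad M_{\mathcal H}=P^m/N.$$
A basis of $M_{\mathcal H}(S)$ is given by the **proper** colourings $[m]\to S$, namely those constant on no edge. We use the same notation for hypergraphs on other vertex sets, possibly without edges.

For a set $A$ of edges, let $\pi(A)$ be the partition of $[m]$ into connected components under $A$, with uncovered vertices as singleton blocks. Put
$$F_j=\bigoplus_{|A|=j}P^{\pi(A)}.$$
The differential is the alternating sum of the inclusions $P^{\pi(A)}\to P^{\pi(A-e)}$.

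The complex $F(S)$ is the direct sum, over colourings $f$, of the augmented chain complex of the simplex whose vertices are the edges on which $f$ is constant. That summand is acyclic unless $f$ is proper. Thus $F$ is a finite free resolution of $M_{\mathcal H}$, and $F_{\ge1}$, shifted by one, resolves $N$. In particular, $N$ is projective if and only if $\operatorname{pd}M_{\mathcal H}\le1$.

Extend $\Gamma$-modules to all pointed sets by filtered colimits, and then degreewise to pointed simplicial sets $Z$. The functor $\Delta_K$ preserves pointed homotopies and commutes with realization in compactly generated spaces. Hence
$$\pi_*t^n(Z)=\widetilde H_*(|Z|^{\wedge n}),\qquad \pi_*\widetilde N(Z)=\widetilde H_*(\Delta_K(|Z|)).$$

**Proposition 4.** *If $N$ is projective, then $N\cong\mathbb Z\oplus\bigoplus_{n\ge1}(t^n)^{c_n}$ for some $c_n$, and (1) holds naturally with these multiplicities.*

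*Proof.* The first assertion follows from Lemma 1 and $N(*)=\mathbb Z$. Let $\phi:t^n\to\widetilde N$ be one of the resulting summand inclusions.

Each $u\in\Delta_K([n]_+)$ defines a natural pointed map
$$\bar u:X^n\to\Delta_K(X),\qquad (x_1,\dots,x_n)\mapsto(x_{u(1)},\dots,x_{u(m)}),$$
where $x_*$ is the basepoint. By Yoneda's lemma, the composite $P^n\to t^n\xrightarrow{\phi}\widetilde N$ is an integer combination $\sum a_u\bar u_*$.

The standard splitting of a suspended product gives a natural homotopy section $s:\Sigma X^{\wedge n}\to\Sigma X^n$ of the quotient map. Using the suspension coordinate to add maps in a fixed order, form
$$\Bigl(\sum a_u\Sigma\bar u\Bigr)\circ s:\Sigma X^{\wedge n}\to\Sigma\Delta_K(X).$$
This induces $\phi_*$ in homology. The wedge of these maps over all summands is therefore a homology isomorphism. Both sides are simply connected, since $X$ and $\Delta_K(X)$ are connected. Whitehead's theorem finishes the proof. ∎

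**Proposition 5.** *If $N$ is not projective, there are a prime $p$ and simply connected finite complexes $X,X'$ with $\Sigma X\simeq\Sigma X'$ such that $\Delta_K(X)$ and $\Delta_K(X')$ have different mod $p$ Betti numbers.*

*Proof.* By Lemma 3, there is a prime $p$ for which $F\otimes\mathbb F_p$ is not contractible above 1. Work over $\mathbb F_p$. Then $\widetilde N$ is not projective. Choose a finite free resolution $G$ of $\widetilde N$ with the fewest summands in total. It has length $j\ge1$. It has no summands of weight zero, since these would form an acyclic direct summand.

Let $d:G_j\to G_{j-1}$ be the top differential, and let $d'$ be its weight-preserving part. Let $n$ be the largest weight in $G_j$.

The map $\ell_nd$ is not injective. Otherwise it would split, because $\mathbb F_p\mathfrak S_n$ is self-injective. By Lemma 1, we could then cancel the weight-$n$ part of $G_j$ against its image and obtain a smaller free resolution. Thus, for $S=[n]_+$, there is a nonzero $z\in G_j(S)$ of weight $n$ with $d'z=0$. Since $d$ is injective, $dz\ne0$.

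Choose an even $q>j$, and choose $r$ at least as large as every weight in $G$. Put
$$Y=(\mathbb S^q)^r,\qquad X=S\wedge Y.$$
Let $X'$ be the wedge of spheres with the same homology as $X$. Then $\Sigma X\simeq\Sigma X'$.

For $Z=X$ or $X'$, using simplicial models, the resolution gives a spectral sequence
$$E^1_{a,b}=\pi_bG_a(Z)\Longrightarrow\widetilde H_{a+b}(\Delta_K(Z)).$$
It is supported where $0\le a\le j<q$ and $q\mid b$, so it collapses at $E^2$. Hence
$$\sum_{i\equiv j\ (\mathrm{mod}\ q)}\dim\widetilde H_i(\Delta_K(Z))=\dim\ker\bigl(d_*:\pi_*G_j(Z)\to\pi_*G_{j-1}(Z)\bigr).$$
The groups on the right are sums of tensor powers of $\widetilde H_*(Z)$. The reduced diagonal of $X'$ is zero in homology, so $d_*$ for $X'$ is identified with $d'_*$ for $X$. It suffices to prove $\dim\ker d_*<\dim\ker d'_*$ for $X$.

Let $\omega_w\in\widetilde H_{qr}(Y^{\wedge w})$ be the image of the fundamental class under the diagonal. It is nonzero for $1\le w\le r$, because the top cohomology class of $Y$ is a product of $w$ classes of positive degree. The injections
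$$\theta:t^w(S)\to t^w(S)\otimes\widetilde H_*(Y^{\wedge w})=\widetilde H_*(X^{\wedge w}),\qquad u\mapsto u\otimes\omega_w,$$
commute with all maps induced by surjections. Therefore $d'_*\theta z=0$ and $d_*\theta z\ne0$.

Taking lowest-weight components embeds the associated graded of $\ker d_*$ in $\ker d'_*$. Since $n$ is the largest weight in $G_j$, the only element with lowest-weight component $\theta z$ is $\theta z$ itself. So this embedding misses $\theta z$, and the inequality is strict. ∎

Thus statements 1 and 2 of Theorem A are each equivalent to $\operatorname{pd}M_{\mathcal H}\le1$.

## 4. Projectivity and matchings

### The matching spectral sequence

By $(*)$, the complex $\ell_nF$ has basis $(A;B_1,\dots,B_n)$, where the $B_i$ are distinct **marked** blocks of $\pi(A)$. We orient $A$ by writing it as an exterior product of its edges. The differential deletes an edge, with the usual sign, and sums over all ways to replace each $B_i$ by a new block contained in it.

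Filter $\ell_nF$ by the number $k$ of marked blocks that are not singletons. The differential does not increase $k$, and
$$\operatorname{gr}_k\ell_nF\cong\bigoplus_{|U|=m-n+k}\operatorname{Ind}_{\mathfrak S_k}^{\mathfrak S_n}D^k(U).\tag{4}$$
Here $U$ is the complement of the marked singletons. A basis element of $D^k(U)$ is a set $A$ of edges in $U$ together with an ordered list of $k$ distinct components of $A$; it has degree $|A|$. Components of $A$ now exclude uncovered vertices.

Call a class of matchings under moves in $U$ **terminal** if no member can be enlarged to a bigger matching in $U$.

**Lemma 6.**

1. *$D^k(U)$ vanishes below degree $k$, and $H_kD^k(U)$ is free abelian on the terminal classes of ordered matchings of size $k$.*
2. *$H_jD^0(U)=0$ for $j>0$. If (C) holds, then $H_2D^1(U)=0$.*
3. *If (C) holds, the bottom row $(H_k(\operatorname{gr}_k\ell_nF),d^1)$ of the spectral sequence is $W^n$.*

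*Proof.* (1) The generators in degree $k$ are the ordered matchings, written $(e_1\wedge\dots\wedge e_k;e_1,\dots,e_k)$. There are two kinds of generator in degree $k+1$.

The first is a matching with one unmarked edge. Its boundary is, up to sign, the marked submatching. These relations kill exactly the matchings that can be enlarged.

The second has a marked component consisting of two intersecting edges. Its boundary identifies the two ordered matchings obtained by keeping one of those edges. These relations impose all moves that exchange intersecting edges. A move that exchanges disjoint edges joins two matchings already killed. This proves (1).

(2) The complex $D^0(U)$ is the augmented chain complex of the simplex on the edges in $U$, which gives the first assertion.

For the second, we may assume $U$ contains an edge. The $A$-summand of $D^1(U)$ is the group of integer functions on the components of $A$, and the differential is given by restriction. The constant functions form a subcomplex $C$ with $H_1C=\mathbb Z$ and $H_2C=0$.

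The quotient $D^1(U)/C$ vanishes in degree 1. In degree 2 it is generated by the elements $[e,f]=(e\wedge f;f)$ for disjoint $e,f$, and $[e,f]=[f,e]$. If $f$ is disjoint from $e$ and $e'$, then
$$d(e\wedge e'\wedge f;f)=[e',f]-[e,f].$$
By (C), the group $H_2(D^1(U)/C)$ is zero or is generated by any one $[e,f]$. The connecting map sends $[e,f]$ to a generator of $H_1C$, so it is injective. Hence $H_2D^1(U)=0$.

(3) Under (C), every matching of size less than $\nu(U)$ can be moved to a proper submatching of a maximum one. So the terminal classes are exactly the classes of maximum matchings. By (1) and (4), the bottom row has the basis defining $W^n$. Deleting a marked edge replaces it by the sum of its singletons, so $d^1=\partial$. ∎

Under this identification $\mathfrak S_n$ permutes the entries of a word, multiplying by the sign of the induced reordering of its edges.

**Lemma 7.** *If (C) and (E) hold, then $W^n_k$ is free over $\mathbb Z\mathfrak S_n$, with one generator for each $U$ satisfying $\nu(U)=k$ and $|U|=m-n+k$.*

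*Proof.* We must show that $\mathfrak S_k$ acts simply transitively on the classes of ordered maximum matchings in $U$. Transitivity follows from (C).

For freeness, induct on $k$; the cases $k\le1$ are trivial. Let $a$ be essential in $U$. A sequence of moves that permutes a maximum matching fixes the position of the edge containing $a$. Delete that position throughout. This gives a sequence of moves of maximum matchings in $U-a$, so the remaining permutation is trivial by induction. ∎

### Sufficiency of the conditions

Assume (C), (E) and (W). By Lemmas 7 and 2, each $W^n$ is contractible above 1 over $\mathbb Z\mathfrak S_n$.

Let $\Lambda$ be a $\mathbb Z\mathfrak S_n$-module. The filtration of $\ell_nF$ splits equivariantly in each degree. It therefore gives a first-quadrant spectral sequence converging to $H^*\operatorname{Hom}_{\mathfrak S_n}(\ell_nF,\Lambda)$, with
$$E_1^{k,i}=\bigoplus_{|U|=m-n+k}H^{k+i}\operatorname{Hom}_{\mathfrak S_k}(D^k(U),\Lambda).$$
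The groups $\mathfrak S_0$ and $\mathfrak S_1$ are trivial. Lemma 6 and the universal coefficient theorem thus give $E_1^{0,2}=E_1^{1,1}=0$. By left exactness of Hom, the bottom row is $\operatorname{Hom}_{\mathfrak S_n}(W^n,\Lambda)$, so $E_2^{2,0}=0$.

Hence $H^2\operatorname{Hom}_{\mathfrak S_n}(\ell_nF,\Lambda)=0$, and Lemma 3 gives $\operatorname{pd}M_{\mathcal H}\le1$.

### Necessity of the conditions

Assume $\operatorname{pd}M_{\mathcal H}\le1$. Write $\mathcal H|U$ for the hypergraph on $U$ consisting of the edges contained in $U$.

**Step 1: $\operatorname{pd}M_{\mathcal H|U}\le1$ for every $U$.** The operation $G\mapsto G(-\sqcup\{\infty\})$ is exact. It sends $P^I$ to $\bigoplus_{J\subset I}P^J$, so it preserves projectives. Moreover, $M_{\mathcal H}(S\sqcup\{\infty\})$ splits naturally according to the set of vertices coloured $\infty$. Since no edge is a singleton, the summand for the set $\{v\}$ is $M_{\mathcal H|([m]-v)}(S)$. Now delete vertices one at a time.

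**Step 2: $H_jD^k(U)=0$ for $j>k$.** Induct on $|U|$. The case $k=0$ is in Lemma 6, so let $k\ge1$. Let $F^U$ be the resolution for $\mathcal H|U$. Formula (4), with $n=k$, gives an exact sequence
$$0\to C\to\ell_kF^U\to D^k(U)\to0.$$
Here $C$ is filtered by sums of complexes $D^i(U')$ with $i<k$ and $U'\subsetneq U$. By induction, $C$ has no homology in degrees at least $k$. By Step 1 and Lemma 3, $\ell_kF^U$ has no homology in degrees at least 2. The long exact sequence proves the claim.

**Step 3: (C) holds.** Fix $U$, and let $b_k$ be the number of terminal classes of unordered matchings of size $k$. Tensor $D^k(U)$ with the rational sign representation and take $\mathfrak S_k$-coinvariants. By Step 2 and Lemma 6, the resulting complex has homology only in degree $k$, of dimension $b_k$.

Let $c(A)$ be the number of components of $A$. Since $\mathfrak S_k$ permutes the markings freely, taking Euler characteristics gives
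$$(-1)^kb_k=\sum_A(-1)^{|A|}\binom{c(A)}k,$$
where $A$ ranges over sets of edges in $U$. Therefore
$$\sum_kb_k=\sum_A(-1)^{|A|}\sum_k(-1)^k\binom{c(A)}k=1,$$
because only $A=\emptyset$ contributes.

Every class of maximum matchings is terminal. So there is exactly one such class, and there is no other terminal class.

Now use descending induction on $k<\nu(U)$. Every matching of size $k$ can be moved to a submatching of one of size $k+1$. Any two size-$k$ submatchings of the latter differ by a move. Two matchings of size $k+1$ that differ by a move share a submatching of size $k$. Thus connectivity in size $k+1$ implies connectivity in size $k$.

**Step 4: (W) and (E) hold.** By Step 2 and Lemma 6, the homology of $D^k(U)$ is free abelian and concentrated in degree $k$. So the mod $p$ spectral sequence has just one row, and
$$H_j(W^n\otimes\mathbb F_p)\cong H_j(\ell_nF\otimes\mathbb F_p).\tag{5}$$
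Lemma 3 gives (W). By Step 1, (W) also holds for every $\mathcal H|U$.

Suppose $\nu(U)=k\ge2$. In the complex $W^k$ for $\mathcal H|U$, the top group $W^k_k$ is nonzero, so (W) forces its differential to be nonzero. Hence $U$ has an essential vertex.

### The multiplicities

When $N$ is projective, its resolution $F_{\ge1}$ is split exact. The Euler characteristic of $\ell_nF$, divided by $n!$, is therefore $\binom mn-c_n$, where $c_0=1$. By (5) and Lemma 7,
$$(1+x)^m-\sum_{n\ge0}c_nx^n=\sum_{U\subset[m]}x^{m-|U|}(-x)^{\nu(U)}.$$
Since $\nu(U)>0$ exactly when $[m]-U\in K$, this is (3). Theorem A is proved. ∎

## 5. Explicit cases

**Proof of Theorem B.** If $3(\dim K+1)<2m$, every edge has more than $m/3$ vertices, so $\nu([m])\le2$. The two stated conditions are necessary by (E) and (C).

Conversely, assume them. Then (C) holds. Every matching of size two covers $a$, so (E) holds. It remains to show that $\partial:W^n_2\to W^n_1$ is injective modulo every prime.

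For a full word $w$ with two edges, exactly one term $w'$ of $\partial w$ has $\{a\}$ as an entry. Its coefficient is $\pm1$. The class of $w'$ determines the singleton entries of $w$, their positions, and the position of the edge containing $a$. By (C), these data determine the class of $w$. Thus $\partial$ is split injective over $\mathbb Z$. ∎

We next extract a simpler necessary condition from (W). Deleting a vertex lowers $\nu$ by at most one, so
$$\mathcal E(U)=\{T\subset U:\nu(U-T)=\nu(U)-|T|\}$$
is a simplicial complex. The link of a face $T$ is $\mathcal E(U-T)$.

**Lemma 8.** *If $K$ splits, then $\widetilde H^i(\mathcal E(U);\mathbb F_p)=0$ for all $U$, all $p$ and all $i\le\nu(U)-3$.*

*Proof.* Fix a maximum matching $(e_1,\dots,e_k)$ in $U$. The points of any $T\in\mathcal E(U)$ lie in $|T|$ distinct edges $e_i$, since otherwise $\nu(U-T)>k-|T|$. Replace these edges by the corresponding singletons to obtain a full word $w_T$.

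By Lemma 7, the $w_T$ form a $\mathbb Z\mathfrak S_k$-basis of the complex $W^k$ for $\mathcal H|U$. The boundary $\partial w_T$ is a signed sum of the $w_{T\cup v}$ with $v\notin T$ and $T\cup v\in\mathcal E(U)$. For $v\in e_i$, the sign is
$$(-1)^{i-1-|T\cap(e_1\cup\dots\cup e_{i-1})|}.$$
After multiplying $w_T$ by $\prod_{i:\,e_i\cap T\ne\emptyset}(-1)^{i-1}$, this is the simplicial coboundary. Thus $H_j(W^k\otimes\mathbb F_p)$ is a sum of $k!$ copies of $\widetilde H^{k-j-1}(\mathcal E(U);\mathbb F_p)$. It vanishes for $j\ge2$ by Step 4. ∎

**Proof of Corollary C.** (1) This is the case $\nu([m])=1$.

(2) Every edge has at least $m/2$ vertices. Matchings of size two are therefore complementary pairs. They cover every vertex and admit no nontrivial move. Apply Theorem B.

(3) If $2d\le m$, a set of $2d$ vertices has several partitions into two edges, and none admits a nontrivial move. So (C) fails. If $2d>m$, apply (1).

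(4) Suppose $K$ splits. An even cycle gives two perfect matchings of its vertex set, contradicting (C). An odd cycle of length at least five contradicts (E), as do two triangles sharing exactly one vertex. Hence all cycles are triangles, and they are pairwise disjoint.

Suppose two triangles exist, and let $U$ be their six vertices. At most one edge joins them, since there are no longer cycles. If none does, (E) fails. If one does, then $\nu(U)=3$ and all six vertices are essential. But no face of $\mathcal E(U)$ meets both triangles. So $\mathcal E(U)$ is disconnected, contradicting Lemma 8.

For the converse, adding an isolated vertex tensors $M_{\mathcal H}$ with $P^1=\mathbb Z\oplus t$. Attaching a leaf at $u$ replaces $M_{\mathcal H}$ by the cokernel of
$$M_{\mathcal H}\to M_{\mathcal H}\otimes P^1,\qquad f\mapsto f\otimes f(u).$$
The component in $M_{\mathcal H}\otimes\mathbb Z$ is the identity, so this cokernel is isomorphic to $M_{\mathcal H}\otimes t$. Thus $M_{\mathcal H}$ is free for a forest. For a triangle, $\operatorname{pd}M_{\mathcal H}\le1$ by (1), and both operations preserve this bound.

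(5) Let $\mathcal T$ be the tree. For a colouring $f$, let $A(f)$ be the set of tree edges on which $f$ is constant. Whether $f\in\Delta_K(S)$ depends only on $A(f)$, and $A(f)$ can only grow under a map $S\to S'$. So $N$ has a finite filtration whose quotients are modules $M_{\mathcal T/A}$ for contracted trees $\mathcal T/A$. These are free by the proof of (4), so $N$ is projective. ∎

## 6. Proof of Theorem D

Let $\dim L=k-1$. The complex $L$ is Cohen–Macaulay over $\mathbb F_p$ if and only if
$$\widetilde H^i(\operatorname{lk}_LT;\mathbb F_p)=0\quad\text{for all }T\in L\text{ and }i\le k-|T|-2.\tag{6}$$
This property depends only on the homeomorphism type [Mu], so we replace $L$ by its barycentric subdivision. Its vertices then fall into classes $V_1,\dots,V_k$, and every face is a **partial transversal**: it meets each class at most once. Add unused vertices so that each $|V_i|\ge2$.

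We use the rank-selection theorem [St]: *if such a complex is Cohen–Macaulay over a field, then for each $J\subset[k]$ its restriction $L_J$ to $\bigcup_{i\in J}V_i$ is Cohen–Macaulay of dimension $|J|-1$.*

Take a new vertex $r$. For a partial transversal $T$, put
$$e_T=\{r\}\cup\bigcup_{i:\,V_i\cap T\ne\emptyset}(V_i-T).$$
Then $e_{T'}\subset e_T$ if and only if $T'\subset T$. Let $\mathcal H_0$ be the hypergraph on $\{r\}\cup\bigcup V_i$ whose edges are the $V_i$ and the $e_T$ for minimal partial transversals $T\notin L$. Let $\mathcal H$ be the disjoint union of $\mathcal H_0$ and a triangle graph. Identify its vertex set with $[m]$, and define $K_L$ by taking the complements of its edges as facets.

**Suppose $K_L$ splits.** A matching contains at most one edge through $r$, and that edge meets some $V_i$. Hence $\nu([m])=k+1$. The $V_i$ together with any side of the triangle form a maximum matching, so every face of $\mathcal E([m])$ is a partial transversal.

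For a partial transversal $T$, we have $\nu([m]-T)>k+1-|T|$ exactly when some edge through $r$ lies in $e_T$. This happens exactly when $T\notin L$. Thus $\mathcal E([m])=L$, and Lemma 8 applied to $[m]-T$ gives (6).

**Suppose (6) holds for all $p$.** Let $M'$ be the quotient of $P^{\bigcup V_i}$ by the colourings that are improper for $\mathcal H_0$ when $r$ is given the base colour. We show that $M'$ is projective.

Consider the complexes
$$Q_i=\Bigl[t\longrightarrow\bigoplus_{\emptyset\ne I\subset V_i}t^I\Bigr]$$
in degrees 1 and 0, with the diagonal as differential. The degree-zero term evaluated on $S$ is $\widetilde{\mathbb Z}[S^{V_i}]$. Its summand $t^{\{v\}}(S)$ is spanned by the colourings whose only non-base value is at $v$. For a partial transversal $T$, put
$$Q_T=\bigotimes_{v\in T}t^{\{v\}}\otimes\bigotimes_{i:\,V_i\cap T=\emptyset}Q_i,\qquad\text{and let}\qquad Q=\Bigl(\bigotimes_iQ_i\Bigr)\Big/\sum_{T\notin L}Q_T.$$
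Each $Q_T$ is a subcomplex made of some of the free summands, so $Q$ is a complex of free modules.

For fixed $S$, we have $Q_i(S)=\bigoplus_vt^{\{v\}}(S)\oplus Q_i^\circ(S)$. Here $Q_i^\circ(S)$ is the injection of $t(S)$ into the span of the colourings with at least two non-base entries. Its homology is free abelian and lies in degree zero. It follows that $Q(S)$ has homology only in degree zero.

A basis of $H_0Q(S)$ consists of the colourings $f$ that are nonconstant on each $V_i$ and satisfy $T(f)\in L$. Here $T(f)$ is the set of vertices that are the only non-base vertex in their class. These are exactly the proper colourings, so $Q$ resolves $M'$.

The weight-preserving part of $Q_i$ is the direct sum of $[t\to\bigoplus_vt^{\{v\}}]$ and the summands $t^I$ with $|I|\ge2$ in degree zero. Hence the weight-preserving part of $Q$ is a sum of complexes $\widetilde C^*(L_J)\otimes t^w$, with a face $T$ in homological degree $|J|-|T|$. By rank selection,
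$$H_j(\ell_nQ\otimes\mathbb F_p)=0\qquad(j>0).$$
Lemma 3 shows that $M'$ is projective.

Finally, $M_{\mathcal H_0}(S)=\bigoplus_{s\in S}M'(S,s)$, where $(S,s)$ has basepoint $s$. This additive operation sends $P^I$ to $P^{I\sqcup\{r\}}$, so $M_{\mathcal H_0}$ is projective. Therefore $M_{\mathcal H}=M_{\mathcal H_0}\otimes M_{\text{triangle}}$ has projective dimension at most one, and $K_L$ splits by Proposition 4. ∎
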